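\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ei}{E_\infty}
\newcommand{\Hi}{H_\infty}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\langle p\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\fib}{fib}
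\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title{Dyer--Lashof operations in the even K\"unneth spectral sequence\\ and commutative $MU$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even commutative ring spectra, we show that the Dyer--Lashof operations act on every page of the K\"unneth spectral sequence. The operation $Q^r$ preserves the homological degree and $\beta Q^r$ lowers it by one.
We then give a closed formula for the whole Dyer--Lashof action on $\pi_*(\HF_p\wedge_{MU}\HF_p)$ at every prime, which solves a problem of Lawson.
It follows that an even connective $\Hi$-ring under $MU$ in which $v_h$ is indecomposable needs at least $\binom{h+p-2}{p}+1$ generators.
We also prove that no nonzero proper finitely generated ideal of $MU_*$ is the kernel of an $\Hi$ quotient map.
\end{abstract}

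\tableofcontents

\section{Introduction}

Pushouts of commutative ring spectra are relative smash products. The usual way to reach their homotopy groups is the K\"unneth spectral sequence of \cite{EKMM},
\[
E^2_{s,t}=\Tor^{R_*}_s(A_*,B_*)_t\Longrightarrow \pi_{s+t}(A\wedge_RB).
\]
Write $F_0\subset F_1\subset\cdots$ for the resulting filtration of the target. If $A$ is an algebra over $\HH=\HF_p$, then the target carries Dyer--Lashof operations, and one would like the spectral sequence to see them.

Tilson \cite{Tilson} proved that the spectral sequence is multiplicative and that its filtration has an $\Hi$-structure. For $x\in F_s$ of degree $d$, this structure places $Q^rx$ in
\[
F_{ps+(2r-d)(p-1)},
\]
a bound which grows with $r$. It is now standard to refine the filtration to an $\Ei$-ring in filtered spectra, but that refinement gives the same bound. Tilson noticed that the operations in his examples all preserve the filtration, and he left the explanation open. Our first result shows that the reason is evenness.

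\begin{thmx}[Operations in the K\"unneth spectral sequence]\label{thm:A}
Let $R$ be an even $\Ei$-ring, let $A$ and $B$ be even $\Ei$-$R$-algebras, and let $\HH\to A$ be a map of $\Ei$-rings. For all $r\in\Z$ and $m\geq2$ there are natural additive operations
\[
Q^r\colon E^m_{s,t}\to E^m_{s,\,t+2r(p-1)},\qquad
\beta Q^r\colon E^m_{s,t}\to E^m_{s-1,\,t+2r(p-1)}
\]
on the K\"unneth spectral sequence. They commute with the differentials and converge to the Dyer--Lashof operations on $\pi_*(A\wedge_RB)$, up to sign in the case of $\beta Q^r$. On every page $Q^r(xy)=\sum_iQ^i(x)Q^{r-i}(y)$. In particular,
\[
Q^rF_s\subset F_s\qquad\text{and}\qquad \beta Q^rF_s\subset F_{s-1}.
\]
\end{thmx}

The evenness of $R$ cannot be dropped, and neither can that of $B$; see Remark \ref{rmk:sharp}.

The principal example in \cite{Tilson} is $\HH\wedge_{MU}\HH$, for which part of the action is computed there. Lawson found one further operation and made it the keystone of his proof that $BP$ is not an $\Ei$-ring at the prime $2$. He posed the determination of the whole action as a problem \cite[\S1.3]{Lawson}. We solve it.

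Put $\nu_n=p$ if $n+1$ is a power of $p$, including $n=0$, and $\nu_n=1$ otherwise. Let $\sum\ell_nx^{n+1}$ be the logarithm of the universal formal group law. Put $x_0=p$, and choose polynomial generators $x_n\in\pi_{2n}MU_{(p)}$, $n\geq 1$, with $x_n\equiv\nu_n\ell_n$ modulo decomposables. We take $x_{p^i-1}$ to be the Hazewinkel generator $v_i$.

\begin{thmx}\label{thm:B}
The algebra $\pi_*(\HH\wedge_{MU}\HH)$ is exterior on classes $\sigma x_n$ of degree $2n+1$, for $n\geq0$. We have $\beta Q^r\sigma x_n=0$ for all $r$, and $Q^r\sigma x_n=0$ for $r\leq0$. For $r\geq1$ and $k=n+r(p-1)$,
\[
Q^r\sigma x_n=c(r,n)\,\sigma x_k,\qquad
c(r,n)=(-1)^{r+n+1}\,\frac{\nu_n}{\nu_k}\binom{r-1}{n}.
\]
The rational number $c(r,n)$ is $p$-integral and is read modulo $p$.
\end{thmx}

With the Cartan formula, this determines every operation on every class. The new case is $\nu_n=1$, $\nu_k=p$, in which the binomial coefficient is divided by $p$. In that case $c(r,n)\neq0$ exactly when $r>n$ and the base $p$ digits of $n+1$ add up to $p$.

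Each nonzero coefficient constrains the commutative $MU$-algebras (Theorem \ref{thm:closure}). Tilson's closure condition is the part of this constraint that relates the $v_i$ to one another. The new coefficients have the following consequence.

\begin{thmx}\label{thm:C}
Let $f\colon MU_{(p)}\to E$ be a map of $\Hi$-rings, with $E$ connective and even. Let $\fn\subset E_*$ be a proper ideal containing $p$ and all elements of positive degree. If $f(v_h)\notin\fn^2$ for some $h\geq1$, then $\fn/\fn^2$ is nonzero in at least
\[
\binom{h+p-2}{p}+1
\]
different positive degrees.
\end{thmx}

Lawson and Senger showed that $BP\langle h\rangle$, which has $h$ generators, is not a commutative $MU$-algebra for $h\geq3$. Theorem \ref{thm:C} says that the number of generators must grow at least like $h^p/p!$.

Operations on indecomposables say nothing about an ideal generated by decomposable elements. A nonlinear form of our computation covers these ideals too.

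\begin{thmx}\label{thm:D}
Let $f$ be a map of $\Hi$-rings from $MU$ or $MU_{(p)}$ to a nonzero ring $E$, and suppose that $f$ is surjective on homotopy groups. If the kernel of $f_*$ is finitely generated, then $f$ is an equivalence.
\end{thmx}

In particular, no quotient of $MU$ by a nonempty finite regular sequence is a commutative $MU$-algebra. Our conditions on quotients are all necessary conditions, and we make no claim that they are sufficient.

\subsection{Outline}
Section \ref{sec:filt} recalls the Tate-valued Frobenius and constructs a Tate construction for filtered algebras over an even ring. In Section \ref{sec:KSS} we lift the Frobenius to the K\"unneth filtration, prove Theorem \ref{thm:A}, and describe the operations on the $1$-line. Section \ref{sec:comp} proves Theorem \ref{thm:B} by a calculation with formal group laws over a square-zero extension of $\F_p$. The applications to quotients of $MU$ are in Section \ref{sec:app}.

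\subsection{Conventions}
We work in the $\infty$-category of spectra. A spectrum is \emph{even} if its odd homotopy groups vanish. We write $Y^L$ for $F(L_+,Y)$, and $C_p$ acts trivially on all our rings.

To treat all primes together, \emph{at $p=2$ we write $Q^r$ and $\beta Q^r$ for the operations usually called $Q^{2r}$ and $Q^{2r-1}$}.

An even ring is complex orientable. We write $\alpha$ for a chosen orientation class and for its restriction to $BC_p$. We write $[i](\alpha)$ for the $i$-series and put $\pp=[p](\alpha)/\alpha$. Power series in $\alpha$ are always homogeneous, or finite sums of homogeneous series. The standard generator of $\HH^1(BC_p)$ is $u$. Finally, $\ds(m)$ is the sum of the base $p$ digits $m_i$ of $m$, and $[z^m]$ extracts the coefficient of $z^m$.

\subsection{Relation to other work}
Multiplicativity of the spectral sequence of a filtered ring is treated in modern terms in \cite{Hedenlund}, and we claim nothing new about it. If $R$ is itself an $\HH$-algebra, then the K\"unneth spectral sequence is the bar spectral sequence of a simplicial $\HH$-algebra, and operations preserving the filtration are known; see \cite{BM}. That construction does not apply over $MU$ or $ku$. The description of Dyer--Lashof operations by the Tate-valued Frobenius is taken from \cite{NS,Wilson,GL}. The idea of making a Frobenius filtered by means of double-speed Postnikov towers comes from \cite{BMS,HRW}.

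Several cases of Theorem \ref{thm:B} were known. Those with $\nu_n=p$ come from Steinberger's operations in the dual Steenrod algebra \cite[III.2]{BMMS}, as in \cite{Tilson}. Those with $\nu_n=\nu_k=1$ come, modulo decomposables, from Kochman's operations \cite{Kochman} through a map to $\HH_*SU$, as explained in \cite{Lawson}. The case $r=n+1$ appears in \cite[Lemma 2.4.1]{HW}. In the remaining case, Lawson \cite{Lawson} and Senger \cite{Senger} computed operations with target $\sigma v_3$. They also proved Proposition \ref{prop:oneline} for $R=MU$, using the Hopf ring of $MU$. We borrow from them the device of computing in a square-zero quotient of $MU_*$.

The total power operation on $MU_*$ goes back to tom Dieck and Quillen \cite{Quillen}. Algorithms and explicit calculations for it can be found in \cite{JN,Gu,Li}. Strickland \cite{Strickland} used it to study homotopy commutative quotients of $MU$. Johnson and Noel \cite{JN}, Senger \cite{Senger} and Sukarto \cite{Sukarto} obstruct $p$-typical $\Hi$-orientations. Those results concern one particular ideal, which is not finitely generated.

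\section{Filtrations and the Frobenius}\label{sec:filt}

\subsection{Total power operations}\label{subsec:total}
Let $L_n=S^{2n+1}/C_p$, the $(2n+1)$-skeleton of $BC_p$. It is a circle bundle over $\CP^n$ with Euler class $[p](\alpha)$. For a module $Y$ over a complex oriented ring we therefore have a cofiber sequence
\begin{equation}\label{eq:gysin}
\Sigma^{-2}Y^{\CP^n}\xrightarrow{\,[p](\alpha)\,}Y^{\CP^n}\longrightarrow Y^{L_n}.
\end{equation}
The same holds for $n=\infty$. So if $Y$ is even, the even homotopy of $Y^{hC_p}$ is $Y_*[[\alpha]]/[p](\alpha)$. In all cases $Y^{tC_p}=Y^{hC_p}[\alpha^{-1}]$.

We use three standard facts.

First, let $Y$ be a complex oriented $\Hi$-ring and let $y\in\pi_{2n}Y$. The extended power of $y$ and the Thom isomorphism define $P(y)\in\pi_{2pn}Y^{hC_p}$; see \cite[VIII]{BMMS} and \cite{Quillen}. The operation $P$ is multiplicative, it is natural for oriented $\Hi$ maps, and $P(y)$ restricts to $y^p$ at the base point. For $y$ and $z$ of the same degree,
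\begin{equation}\label{eq:add}
P(y+z)=P(y)+P(z)+\frac{(y+z)^p-y^p-z^p}{p}\,\pp .
\end{equation}

Second, an $\Ei$-ring $Y$ has a natural $\Ei$ map $\varphi\colon Y\to Y^{tC_p}$, the Tate-valued Frobenius, and it is naturally invariant under the action of $\F_p^\times$ on the target \cite[\S IV.1]{NS}. It is the Tate diagonal followed by multiplication. Hence it is also defined, as a natural map of spectra, for nonunital $\Ei$-rings. The Tate diagonal of $S^{2n}$, $n\geq0$, comes from the diagonal map of the space $S^{2n}$. So for an algebra $Y$, possibly nonunital, over a complex oriented $\Ei$-ring,
\begin{equation}\label{eq:euler}
\varphi(y)=\chi^nP(y),\qquad \chi=\prod_{i=1}^{p-1}[i](\alpha),\qquad y\in\pi_{2n}Y.
\end{equation}

Third, for an $\Ei$-$\HH$-algebra the Frobenius is the total Dyer--Lashof operation \cite{NS,Wilson,GL}:
\begin{equation}\label{eq:DL}
\varphi(y)=\sum_r(-1)^rQ^r(y)\,\alpha^{r(p-1)}+\sum_r\pm\,\beta Q^r(y)\,u\alpha^{r(p-1)-1}.
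\end{equation}
In even degrees this is the usual definition of the operations, by \eqref{eq:euler} and $\chi=-\alpha^{p-1}$. Both sides commute with suspension.

\subsection{A filtered Tate construction}
A filtered spectrum $M$ is a sequence $\cdots\to M^{w+1}\to M^w\to\cdots$ indexed by $\Z$. We smash filtered spectra by Day convolution. We put $|M|=\colim_wM^w$ and $M(j)^w=M^{w+j}$. Let $W$ be the lax symmetric monoidal functor given by $(WY)^w=\tau_{\geq2w}Y$. For the rest of this section $R$ is an even $\Ei$-ring.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] If $Y\to Y'\to Y''$ is a cofiber sequence and $Y$ and $Y'$ are even, then $WY\to WY'\to WY''$ is a cofiber sequence.
\item[(b)] If $G$ is a free $R$-module on even generators, then $WG\wedge_{WR}WY\simeq W(G\wedge_RY)$ for every $R$-module $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cofiber of $\tau_{\geq2w}Y\to\tau_{\geq2w}Y'$ is $2w$-connective. Its map to $Y''$ has the same cofiber as $\tau_{\leq2w-2}Y\to\tau_{\leq2w-2}Y'$, and that cofiber has homotopy in degrees at most $2w-1$. This gives (a). For (b), note that $W$ preserves wedges and that $W(\Sigma^{2j}Y)=\Sigma^{2j}(WY)(-j)$.
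\end{proof}

For a filtered $\Ei$-$WR$-algebra $M$, define a filtered $\Ei$-ring
\[
T(M)=\Bigl(\lim_n\,M\wedge_{WR}W(R^{L_n})\Bigr)[\alpha^{-1}].
\]
Here $\alpha$ has degree $-2$ and lies in filtration $-1$. Since $|M\wedge_{WR}W(R^{L_n})|=|M|^{L_n}$, there is a natural $\Ei$ map
\begin{equation}\label{eq:under}
|T(M)|\longrightarrow|M|^{tC_p}.
\end{equation}

\begin{prop}\label{prop:T}
Let $Y$ be an even $\Ei$-$R$-algebra. Then $WY\wedge_{WR}W(R^{L_n})\simeq W(Y^{L_n})$, and \eqref{eq:under} induces a natural equivalence of filtered $\Ei$-rings $T(WY)\simeq W(Y^{tC_p})$.
\end{prop}

\begin{proof}
The $R$-module $R^{\CP^n}$ is free on even generators. Applying Lemma \ref{lem:W} to \eqref{eq:gysin}, for $R$ and for $Y$, gives the first statement.

By \eqref{eq:gysin} the group $\pi_{2w}Y^{L_n}$ is a quotient of $\pi_{2w}Y^{\CP^n}$. So these groups form a tower of surjections and have no $\lim^1$. It follows that $\lim_n\tau_{\geq2w}Y^{L_n}=\tau_{\geq2w}Y^{hC_p}$. Truncation commutes with filtered colimits, so inverting $\alpha$ gives $T(WY)^w=\tau_{\geq2w}Y^{tC_p}$.

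Finally, $WZ$ is the connective cover of the constant filtration on $Z$, for the $t$-structure in which $M$ is connective when each $M^w$ is $2w$-connective. Connective objects are closed under smash products. Hence the identification is natural and respects the $\Ei$-structures.
\end{proof}

\section{The K\"unneth spectral sequence}\label{sec:KSS}

Let $R$, $A$ and $B$ be as in Theorem \ref{thm:A}. Put
\[
X=A\wedge_RB,\qquad C=WA\wedge_{WR}WB .
\]
Then $C$ is a filtered $\Ei$-ring with $|C|=X$.

\subsection{Construction of the spectral sequence}
The following lemma is an instance of d\'ecalage; see \cite{Antieau} for the general theory.

\begin{lemma}\label{lem:dec}
The spectral sequence of $C$ is the K\"unneth spectral sequence, with $E^2_{s,2w}=\pi_{2w+s}(C^w/C^{w+1})$. The image of $\pi_{2w+s}C^w$ in $\pi_{2w+s}X$ is $F_s$.
\end{lemma}

\begin{proof}
Put $K_{-1}=A$. Inductively choose a free $R$-module $G_s$ on even generators and a map $G_s\to K_{s-1}$ which is onto in homotopy. Its fiber $K_s$ is even. The K\"unneth spectral sequence is that of the sequence $X_s=\fib(A\to\Sigma^{s+1}K_s)\wedge_RB$. By Lemma \ref{lem:W} this sequence lifts to
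\[
C_s=\fib(WA\to\Sigma^{s+1}WK_s)\wedge_{WR}WB,\qquad C_s/C_{s-1}=\Sigma^sW(G_s\wedge_RB),
\]
and $\colim C_s=C$. Filtering $C^w/C^{w+1}$ by $s$ shows that its homotopy is the homology of the complex $\pi_{2w}(G_\bullet\wedge_RB)$, which is the stated $\Tor$ group.

The spectrum $C^w/C_s^w$ is $(2w+s+1)$-connective. The cofiber of $C^w_s\to X_s$ has homotopy in degrees at most $2w+s-2$. These estimates, for $s$ and $s+1$, give
\[
\pi_{2w+s}C^w\cong\im\bigl(\pi_{2w+s}X_s\to\pi_{2w+s}X_{s+1}\bigr).
\]
This proves the last assertion. It also identifies the exact couple of $C$ with the first derived couple of $X_\bullet$, once we omit the rows with odd $t$, where $E^2$ is zero.
\end{proof}

\subsection{Construction of the operations}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Lifting the Frobenius.}
By Proposition \ref{prop:T}, $W\varphi$ is a map of filtered $\Ei$-rings $WY\to T(WY)$, natural in the even $R$-algebra $Y$. Apply this to $A\leftarrow R\to B$ and take pushouts. We obtain a map of filtered $\Ei$-rings
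\[
\Phi\colon C\longrightarrow T(WA)\wedge_{T(WR)}T(WB)\longrightarrow T(C).
\]
The composite $X\to|T(C)|\to X^{tC_p}$ is the map out of the pushout determined by the Frobenius of the diagram $A\leftarrow R\to B$. By naturality of $\varphi$, it is the Frobenius of $X$.

\emph{Splitting the target.}
The orientations of $A$ coming from $R$ and from $\HH$ differ by a unit power series. So we may invert either one, and we now let $\alpha$ be the one from $\HH$.

The $A$-module $A^{L_n}=A\wedge_\HH\HH^{L_n}$ is free on the classes $\alpha^j$ and $u\alpha^j$ for $0\leq j\leq n$, compatibly as $n$ varies. Since $A$ is even,
\[
W(\Sigma^{-2j}A)=\Sigma^{-2j}(WA)(j),\qquad W(\Sigma^{-2j-1}A)=\Sigma^{-2j-1}(WA)(j+1).
\]
By Proposition \ref{prop:T} we have $C\wedge_{WR}W(R^{L_n})=C\wedge_{WA}W(A^{L_n})$. Therefore
\begin{equation}\label{eq:split}
T(C)\simeq\colim_N\prod_{j\geq-N}\Bigl(\Sigma^{-2j}C(j)\times\Sigma^{-2j-1}C(j+1)\Bigr),
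\end{equation}
where the two factors record the coefficients of $\alpha^j$ and $u\alpha^j$. This is compatible under \eqref{eq:under} with the corresponding splitting of $X^{tC_p}$.

Composing $\Phi$ with the projections gives maps of filtered spectra
\[
q_j\colon C\to\Sigma^{-2j}C(j),\qquad q'_j\colon C\to\Sigma^{-2j-1}C(j+1).
\]
Define $Q^r=(-1)^rq_{r(p-1)}$ and $\beta Q^r=q'_{r(p-1)-1}$. Being maps of filtered spectra, they induce additive maps of spectral sequences. By \eqref{eq:DL} they induce the Dyer--Lashof operations on $\pi_*X$, up to sign for $\beta Q^r$.

Both operations raise $w$ by $r(p-1)$. They raise the total degree by $2r(p-1)$ and $2r(p-1)-1$ respectively. Lemma \ref{lem:dec} now gives the stated bidegrees and the inclusions. For the inclusions, note that $F_s=F_{s-1}$ in any degree whose parity differs from that of $s$. The construction is natural in the triple $(R,A,B)$ with its map from $\HH$.

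\emph{The Cartan formula.}
By \eqref{eq:split}, the $m$th page of the spectral sequence of $T(C)$ is $E^m((\alpha))\otimes\Lambda[u]$. This is an identification of algebras, because products may be computed in each $C\wedge_{WA}W(A^{L_n})$. At $p=2$ the class $u^2=\alpha$ lies in filtration $-1$ rather than $-2$, so $u^2=0$ on these pages too. Since $\Phi$ is multiplicative, $q_j(xy)=\sum_iq_i(x)q_{j-i}(y)$ on $E^m$.

It remains to show that $q_j$ vanishes on $E^m$ unless $p-1$ divides $j$. For $a\in\F_p^\times$, choose a cellular self-map of $BC_p$ inducing multiplication by $a$. It preserves each $L_n$ and carries $\alpha$ to $[a](\alpha)$, which divides $\alpha$. So it induces a natural endomorphism $a_*$ of $T$. The natural invariance of $\varphi$ gives $a_*\Phi\simeq\Phi$. On $E^m((\alpha))\otimes\Lambda[u]$ the map $a_*$ multiplies both $\alpha$ and $u$ by $a$. Hence $a^jq_j=q_j$ for all $a$, as required.
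\end{proof}

\subsection{Operations on the $1$-line}
Suppose now that $R$ is connective, that $R\to\HH$ is an $\Ei$ map, and that $A=B=\HH$. Let $I$ be the fiber of $R\to\HH$ and put $\fm=\pi_*I\subset R_*$.

The fiber of the left unit $\HH\to X$ is $\HH\wedge_RI$, and the unit is split by the multiplication. Thus $\pi_*X=\F_p\oplus\pi_{*-1}(\HH\wedge_RI)$. The map $I\to\HH\wedge_RI$ defines
\[
\sigma\colon\fm/\fm^2\longrightarrow\pi_{*+1}X .
\]
The class $\sigma y$ is represented by $y\in\fm/\fm^2=\Tor_1^{R_*}(\F_p,\F_p)$. It is the difference of null-homotopies denoted by $\bar y$ in \cite{Tilson}.

\begin{prop}\label{prop:oneline}
Let $y\in\fm$ have degree $2n$. Write $P(y)=\sum_{i\geq0}d_i\alpha^i$, and put $d_i=0$ for $i<0$. Then
\[
Q^r\sigma y=(-1)^{r+n}\,\sigma\bigl(d_{(r-n)(p-1)}\bigr),\qquad\beta Q^r\sigma y=0.
\]
\end{prop}

\begin{proof}
All the $d_i$ lie in $\fm$, since $d_0=y^p$ and the others have positive degree. So $\sum d_i\alpha^i$ defines an element of $\pi_{2pn}I^{hC_p}$. The power operation of $y$ in the nonunital ring $I$ is another element of this group, with the same image in $\pi_{2pn}R^{hC_p}$. The two are equal because $\pi_{2pn+1}\HH^{hC_p}=0$. By \eqref{eq:euler}, the Frobenius of $I$ sends $y$ to $\chi^n\sum d_i\alpha^i$.

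The Frobenius is natural on the pushout square which defines $X$. So it commutes with the induced map of fibers $I\to\HH\wedge_RI$, and with the connecting map $X\to\Sigma\HH\wedge_RI$. The first of these maps is $R$-linear, and $\chi$ acts on its target as $-\alpha^{p-1}$. Therefore
\[
\varphi(\sigma y)=(-1)^n\sum_i\sigma(d_i)\,\alpha^{i+n(p-1)}.
\]
Now compare with \eqref{eq:DL}.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The inclusion $Q^rF_s\subset F_s$ can fail if $R$ or $B$ is not even.

Take $R=S$ and $A=B=\HF_2$. Then $\sigma(2)=\xi_1$ lies in $F_1$, and $Q^1\xi_1\neq0$ by \cite[III.2.2]{BMMS}. In degree $3$, however, $F_1$ is spanned by $\sigma(\eta^2)=0$.

Next take $R=\HH\Z$ and $A=\HH$, and let $B$ be the free $\Ei$-$\HH\Z$-algebra on a class $y$ of degree $2$. The Bockstein kills $F_0$, which is the image of $\pi_*B$. Since $\beta Q^2y\neq0$, we have $y\in F_0$ and $Q^2y\notin F_0$.
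\end{rmk}

\section{Computations}\label{sec:comp}

From now on $R=MU_{(p)}$, so that $X=\HH\wedge_R\HH=\HH\wedge_{MU}\HH$. The classes $x_n$, $n\geq0$, form a basis of $\fm/\fm^2$.

As in \cite{Tilson}, the $E^2$-page is the exterior algebra on the $\sigma x_n$. It is generated on the $1$-line, so the spectral sequence collapses. Proposition \ref{prop:oneline} gives $\beta Q^r\sigma x_n=0$. At $p=2$ this includes the relation $(\sigma x_n)^2=0$, so $\pi_*X$ is exterior at every prime.

A multiple of $[p](\alpha)$ of nonnegative degree has all its coefficients in $\fm^2$. We may therefore define $a_{n,k}\in\F_p$ by
\[
P(x_n)\equiv\sum_{k>pn}a_{n,k}\,x_k\,\alpha^{k-pn}\pmod{\fm^2},
\]
and we put $a_{n,k}=0$ for $k\leq pn$. By Proposition \ref{prop:oneline}, $Q^r\sigma x_n=0$ for $r\leq n$, in agreement with Theorem \ref{thm:B}. What remains of that theorem is the congruence
\begin{equation}\label{eq:goal}
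a_{n,k}\equiv-\frac{\nu_n}{\nu_k}\binom{r-1}{n}\pmod p\qquad\text{for } k=n+r(p-1),\quad r>n .
\end{equation}

Modulo products of elements of positive degree, we have
\[
\pp\equiv p+\sum_{k\geq1}\kappa_kx_k\alpha^k,\qquad\kappa_k=\frac{p-p^{k+1}}{\nu_k}\equiv\frac p{\nu_k}\pmod p .
\]
By \eqref{eq:add}, $P(p)=p+(p^{p-1}-1)\pp$. This proves \eqref{eq:goal} for $n=0$.

For $n\geq1$ we use the following result of Quillen \cite{Quillen}; see also \cite[\S2.2]{Senger}. Let $F$ be the universal formal group law and let $\cA=R_*[[\alpha]]$. By \eqref{eq:add}, $P$ induces a ring homomorphism $\Psi\colon R_*\to\cA/\pp$.

\begin{theorem}[Quillen]\label{thm:quillen}
The series $g(x)=\prod_{i=0}^{p-1}\bigl(x+_F[i](\alpha)\bigr)$ is a homomorphism of formal group laws $F\to\Psi_*F$ over $\cA/\pp$.
\end{theorem}

\subsection{The isogeny to first order}
Fix $k\geq1$ and write $\kappa=\kappa_k$. For a series $\psi$, put $\delta\psi(x,y)=\psi(x+y)-\psi(x)-\psi(y)$. Let $\mu\subset\Z_p$ be the set of the $p$ roots of
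\[
g_0(x)=x^p-x,
\]
and let $\gamma(z)\in z\Z_p[[z]]$ be the compositional inverse of $g_0$. Then
\begin{equation}\label{eq:gamma}
\gamma(z)\equiv-(z+z^p+z^{p^2}+\cdots)\pmod p .
\end{equation}
Define
\[
\lambda(x)=\frac{x^{k+1}}{\nu_k},\qquad
g_1(x)=\sum_{t\in\mu}\frac{x^{k+1}-t-(x-t)^{k+1}}{\nu_k}\cdot\frac{g_0(x)}{x-t},\qquad
\omega(x)=\kappa\,\frac{x^p}{p}-g_1(x)-\lambda(x).
\]
Each summand of $g_1$ lies in $x\Z_p[x]$.

\begin{prop}\label{prop:first}
For all $n\geq1$ we have $a_{n,k}\equiv\nu_n\,[z^{n+1}]\,\omega(\gamma(z))\pmod p$.
\end{prop}

\begin{proof}
Let $D=\Z_p[e]/(e^2,\,p+\kappa e)$. In this ring $pe=0$, and the ideal $eD$ has order $p$. There is a ring homomorphism $\cA/\pp\to D$ with $\alpha\mapsto1$, $x_k\mapsto e$, and $x_i\mapsto0$ for all other $i\geq1$. It is defined because only finitely many terms of a homogeneous series survive. It sends $\Psi(x_n)$ to $a_{n,k}e$.

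Modulo products of elements of positive degree, $F(x,y)$ is $x+y-\sum_{n\geq1} x_n\,\delta(x^{n+1})/\nu_n$. Lift the $a_{n,k}$ to integers and put $\psi(z)=\sum_{n\geq1}a_{n,k}z^{n+1}/\nu_n$. Over $D$ we then have
\[
F(x,y)=x+y-e\,\delta\lambda(x,y),\qquad\Psi_*F(x,y)=x+y-e\,\delta\psi(x,y).
\]

Computing with the logarithm $x+e\lambda(x)$ before reducing to $D$, we find that the $i$th factor of $g$ is
\[
x+i+e\bigl(\lambda(x)+i\lambda(1)-\lambda(x+i)\bigr).
\]
This expression makes sense for $i\in\Z_p$. Its value over $D$ depends only on $i$ modulo $p$, because $p+ep\lambda(1)=0$ in $D$ and $\lambda(x+i+pc)\equiv\lambda(x+i)\pmod p$. We may thus let $i$ run over the elements $-t$ for $t\in\mu$. This gives $g=g_0+eg_1$.

Expand the identity $\Psi_*F(g(x),g(y))=g(F(x,y))$, using $g_0'\equiv-1\pmod p$. The result is
\[
-e\,\delta\psi(g_0(x),g_0(y))=\delta g_0+e\,\delta g_1+e\,\delta\lambda .
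\]
The polynomial $\delta(x^p/p)$ has integer coefficients, and $\delta g_0=p\,\delta(x^p/p)=-\kappa e\,\delta(x^p/p)$ over $D$. Therefore
\begin{equation}\label{eq:cocycle}
\delta\psi(g_0(x),g_0(y))\equiv\delta\omega(x,y)\pmod p .
\end{equation}

The series $\omega$ is a $\Z_p$-linear combination of monomials $x^m$ and of terms $x^{m}/p$ with $p\mid m$. Hence $\omega(U+pV)-\omega(U)$ has coefficients in $p\Z_p$ for any integral series $U$ and $V$ without constant term. Also $\gamma$ is additive modulo $p$. Substituting $x=\gamma(z)$ and $y=\gamma(z')$ in \eqref{eq:cocycle} therefore gives
\[
\delta\psi(z,z')\equiv\delta(\omega\circ\gamma)(z,z')\pmod p .
\]
The polynomial $\delta(z^{n+1})/\nu_n$ is integral and nonzero modulo $p$. Comparing terms of total degree $n+1$ completes the proof.
\end{proof}

\subsection{A binomial congruence}

\begin{lemma}\label{lem:digits}
Let $q$ be a power of $p$. Let $m\geq1$ satisfy $pm\leq q$, and suppose that $r=(q-m)/(p-1)$ is an integer. Then
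\[
\binom{r-1}{m-1}=(-p)^{(\ds(m)-1)/(p-1)}\,U,
\]
where $U\in\Z_{(p)}$ satisfies $U\equiv1/\prod_im_i!\pmod p$.
\end{lemma}

\begin{proof}
We use the classical congruence, which follows inductively from Wilson's theorem, that $N!$ is $(-p)^{(N-\ds(N))/(p-1)}$ times a unit congruent to $\prod N_i!$ modulo $p$.

Put $b=r-m=(q-pm)/(p-1)$. Then $0\leq b<q$ and $pr=q+b$. So the nonzero digits of $r$ are those of $b$ together with one more digit, equal to $1$. Thus $\ds(r)=\ds(b)+1$ and $\prod r_i!=\prod b_i!$. This gives the stated formula for $\binom rm=r!/(m!\,b!)$.

Finally, $\binom{r-1}{m-1}=\frac mr\binom rm$, and $\frac mr=\frac{1-p}{1-q/m}\equiv1\pmod p$.
\end{proof}

\subsection{The operations on $\HH\wedge_{MU}\HH$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We prove \eqref{eq:goal} for $n\geq1$. Put $m=n+1$. The condition $r>n$ says that $k+1\geq pm$. We evaluate the formula of Proposition \ref{prop:first} in three cases.

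\emph{Case 1: $\nu_k=1$.}
Here $\omega$ is integral. So $a_{n,k}=0$ if $\nu_n=p$, as claimed.

Suppose that $\nu_n=1$. We have
\[
\sum_t\frac{g_0}{x-t}=g_0'\equiv-1,\qquad\sum_t\frac{t\,g_0}{x-t}=xg_0'-pg_0\equiv-x\pmod p.
\]
It follows that $\omega\equiv g_0(x)\bigl(1+\sum_t(x-t)^k\bigr)$. Hence $a_{n,k}=[z^n]N_k$, where $N_k=\sum_{t\in\F_p}(\gamma(z)-t)^k\in\F_p[[z]]$.

The elements $\gamma(z)-t$ are the roots of the polynomial $Y^p-Y-z$. Its logarithmic derivative gives
\[
\sum_{k\geq0}N_kw^k=\frac{-w^{p-1}}{1-w^{p-1}-zw^p}.
\]
The coefficient of $z^n$ on the right is $-w^{pn+p-1}(1-w^{p-1})^{-n-1}$. Since $k-(pn+p-1)=(p-1)(r-1-n)$, we get $a_{n,k}=-\binom{r-1}{n}$.

\emph{Case 2: $k+1=q=p^j$ and $\nu_n=p$.}
Here $m=p^i$ with $1\leq i<j$, and $p\,\omega\equiv x^p-x^q\pmod p$. By \eqref{eq:gamma},
\[
p\,\omega(\gamma(z))\equiv-(z^p+z^{p^2}+\cdots+z^{p^{j-1}})\pmod p.
\]
So $a_{n,k}=-1$. Lemma \ref{lem:digits} gives $\binom{r-1}{n}\equiv1$, which proves \eqref{eq:goal}.

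\emph{Case 3: $k+1=q=p^j$ and $\nu_n=1$.}
Here $m\leq q/p$, and $m$ is not a power of $p$. We first show that only the term $\kappa x^p/p$ of $\omega$ contributes. The series $\lambda(\gamma(z))$ begins in degree $q>m$.

For $0<i<q/p$, the coefficient $\binom qi$ is divisible by $p^2$. So $(x^q-t-(x-t)^q)/p$ is constant modulo $(p,x^{q/p})$. The constant is zero unless $p=2$ and $t=1$, in which case $g_0/(x-t)=x$. The summand of $g_1$ with $t=0$ vanishes, and $g_0/(x-t)$ is divisible by $x$ for $t\neq0$. Thus $g_1$ is a constant multiple of $x$ modulo $(p,x^{q/p+1})$. By \eqref{eq:gamma}, $[z^m]g_1(\gamma(z))\equiv0\pmod p$.

We have $\kappa\equiv1\pmod p$, and $\gamma^p$ modulo $p^2$ depends only on $\gamma$ modulo $p$. Therefore
\[
a_{n,k}\equiv\frac{(-1)^p}{p}\,[z^m]\Bigl(\sum_{i\geq0}z^{p^i}\Bigr)^p\pmod p.
\]
If $m$ is written as a sum of $p$ powers of $p$, then the summands are not all equal. So their multiplicities are less than $p$, and they must be the digits of $m$. The multinomial theorem and Wilson's theorem now give
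\begin{equation}\label{eq:mixed}
a_{n,k}=\begin{cases}1/\prod_im_i!&\text{if }\ds(m)=p,\\[2pt]0&\text{otherwise.}\end{cases}
\end{equation}
On the other hand, $\ds(m)>1$ and $\ds(m)\equiv m\equiv1\pmod{p-1}$. By Lemma \ref{lem:digits}, the number $-\frac1p\binom{r-1}{n}$ is $p$-integral and is congruent to \eqref{eq:mixed}.
\end{proof}

\begin{rmk}
At $p=2$ we find $Q^5\sigma x_2=\sigma x_7$. This is Lawson's operation, which is $Q^{10}$ in the usual indexing. At odd primes we find $Q^{p^2+1}\sigma x_{p(p-1)}=-\sigma v_3$, which is Senger's operation, with the same sign. The next target at $p=2$ is $\sigma x_{15}$, where
\[
Q^{13}\sigma x_2=Q^{11}\sigma x_4=Q^{10}\sigma x_5=\sigma x_{15},\qquad Q^9\sigma x_6=0 .
\]
\end{rmk}

\section{Applications}\label{sec:app}

\subsection{Closure conditions}
Call a set $S$ of nonnegative integers \emph{closed} if $n+r(p-1)\in S$ whenever $n\in S$, $r\geq1$ and $c(r,n)\not\equiv0\pmod p$. By Theorem \ref{thm:B} and the Cartan formula, $S$ is closed exactly when the ideal of $\pi_*X$ generated by the $\sigma x_n$ with $n\in S$ is stable under the Dyer--Lashof algebra.

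\begin{theorem}\label{thm:closure}
Let $f\colon MU_{(p)}\to E$ be a map of $\Hi$-rings, with $E$ connective and even. Let $\fn\subset E_*$ be a proper ideal containing $p$ and all elements of positive degree. Then
\[
S(E)=\{n\geq0: f(x_n)\in\fn^2\}
\]
is closed.
\end{theorem}

\begin{proof}
Orient $E$ by $f$. For $d\geq0$, an element of $\pi_{2d}E^{hC_p}$ is a power series in $\alpha$, and its coefficients are well defined modulo $\fn^2$. This is because the multiples of $[p](\alpha)$ in that degree have coefficients in $\fn^2$.

If $y\in\fn$ is homogeneous, then $P(y)$ has coefficients in $\fn$: the constant term is $y^p$, and the others have positive degree. Multiplicativity and \eqref{eq:add} then show that $P(y)$ has coefficients in $\fn^2$ when $y\in\fn^2$.

Apply this to $y=f(x_n)$ with $n\in S(E)$. We have $P(f(x_n))=f(P(x_n))$ and $f(\fm)\subset\fn$. So $a_{n,k}f(x_k)\in\fn^2$ for all $k$. For $k=n+r(p-1)$ we have $a_{n,k}=\pm c(r,n)$, and $pf(x_k)\in\fn^2$. Hence $f(x_k)\in\fn^2$ whenever $c(r,n)\not\equiv0$.
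\end{proof}

No regularity or surjectivity is assumed here. Part (a) of the next corollary is the closure condition of \cite{Tilson}, stated modulo decomposables.

\begin{cor}\label{cor:closure}
Let $S$ be a closed set and let $n\in S$.
\begin{enumerate}
\item[(a)] If $n=p^i-1$, then $p^j-1\in S$ for all $j\geq i$.
\item[(b)] If $\ds(n+1)=p$, then $p^j-1\in S$ whenever $p^{j-1}>n+1$.
\item[(c)] If $n+1$ is not a power of $p$ and $p^e>n$, then $S$ contains $pn+p-1+(p-1)p^et$ for all $t\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Theorem \ref{thm:B} and Lemma \ref{lem:digits}. For (c), take $r=n+1+p^et$. Then $\binom{r-1}{n}\equiv1\pmod p$ by Lucas's theorem. Since $c(r,n)$ is $p$-integral, we must have $\nu_k=1$, and so $c(r,n)\equiv\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By hypothesis $p^h-1\notin S(E)$. Corollary \ref{cor:closure}(a) shows that $p^i-1\notin S(E)$ for $1\leq i\leq h$. Part (b) shows that $m-1\notin S(E)$ for every $m<p^{h-1}$ with $\ds(m)=p$.

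Such an $m$ is a string of $h-1$ nonnegative integers with sum $p$, none of them equal to $p$. There are $\binom{h+p-2}{p}-(h-1)$ such strings. Adding the $h$ integers $p^i-1$, we obtain $\binom{h+p-2}{p}+1$ distinct positive integers $n$ for which $f(x_n)$ is nonzero in $\fn/\fn^2$.
\end{proof}

For polynomial quotients, each closure condition needs only a finite amount of commutativity.

\begin{prop}\label{prop:EN}
Let $N\geq2$, and let $f\colon MU_{(p)}\to E$ be a map of $E_N$-rings which is surjective on homotopy groups. Suppose that $E_*$ is a polynomial $\Z_{(p)}$-algebra on generators of positive degree, and let $\fn=f(\fm)$. Suppose that $f(x_n)\in\fn^2$, that $c(r,n)\not\equiv0$, and that $2(r-n)\leq N-1$. Then $f(x_k)\in\fn^2$ for $k=n+r(p-1)$.
\end{prop}

\begin{proof}
After changing $x_n$ by an element of $\fm^2$, we may assume that $f(x_n)=0$. Let $I_E$ be the fiber of the truncation map $E\to\HH$. Then $I\to I_E$ is a map of left $R$-modules and of nonunital $E_N$-rings.

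Let $y\in\HH_{2n}I$ be the Hurewicz image of $x_n$. The operation $Q^r$ is defined and natural on classes of degree $2n$ in $E_N$-$\HH$-algebras when $2r-2n\leq N-1$ \cite[III.3]{BMMS}. So $Q^ry$ maps to zero in $\HH_*I_E$. The map $\HH\wedge I\to\HH\wedge_RI$ is a map of nonunital $\Ei$-$\HH$-algebras. By Theorem \ref{thm:B}, and the compatibility with the Frobenius noted in the proof of Proposition \ref{prop:oneline}, it sends $Q^ry$ to $c(r,n)\sigma x_k$.

Suppose that $f(x_k)\notin\fn^2$. Then $f(x_k)$ belongs to a set of polynomial generators of $E_*$. Lift the other generators to $R_*$. Smash $E$ over $R$ with the cofibers of these lifts, of $p$, and of $x_k^2$. The result is an $R$-module $M$ under $E$ with $M_*=\F_p[x_k]/(x_k^2)$.

The composite $E\to M\to\tau_{\leq0}M=\HH$ is the truncation map. On fibers we therefore get an $R$-linear map $I_E\to\Sigma^{2k}\HH$ which is nonzero on $f(x_k)$. The $\HH$-linear extension $\HH\wedge I\to\Sigma^{2k}\HH$ of its restriction to $I$ factors through both $\HH\wedge I_E$ and $\HH\wedge_RI$. By the first factorization it kills $Q^ry$, and by the second it does not. This is a contradiction.
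\end{proof}

\begin{rmk}
Take $n=p(p-1)$ and $r=p^2+1$. Proposition \ref{prop:EN} recovers the theorem of Lawson and Senger that there is no $E_{2p+3}$ map from $MU_{(p)}$ to $BP$, or to $BP\langle h\rangle$ for $h\geq3$.

No other operation on the $\sigma x_n$ gives a better bound for $BP$. An obstruction must have $\nu_n=1$ and $\nu_k=p$. In the notation of the proof of Lemma \ref{lem:digits}, $r-n=b+1$, and $b=pr-q$ is then a positive multiple of $p$. So $2(r-n)+1\geq2p+3$.
\end{rmk}

\subsection{Finitely generated ideals}
The idea of the next lemma is that the high-order terms of a coordinate control its Taylor expansion at a torsion point. They therefore control the low-order terms of the norm $g$.

\begin{lemma}\label{lem:dense}
Let $M\geq1$, and let $y\in R_*$ be nonzero and homogeneous of degree at most $2M$. There are a finite extension $K$ of $\Q_p$, a ring homomorphism $R_*\to\cO_K$ which kills $x_1,\dots,x_M$, and a value of $\alpha$ in the maximal ideal of $\cO_K$, which together define a homomorphism $\theta\colon\cA/\pp\to\cO_K$ with $\theta\Psi(y)\neq0$.
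\end{lemma}

\begin{proof}
Choose $h$ with $p^h>M+1$. Let $G$ be the Honda formal group law over $\Z_p$ with logarithm $\sum_ix^{p^{hi}}/p^i$. This logarithm is $x$ modulo $x^{M+2}$. By Weierstrass preparation, $G$ has a point $a\neq0$ of order $p$ in the maximal ideal of some $\cO_K$. Let $Z$ be the subgroup generated by $a$.

For $w\in\cO_K[x]$, put $\eta_w(x)=x(1+x^{M+1}w(x))$. Let $G_w$ be the formal group law for which $\eta_w\colon G\to G_w$ is an isomorphism. Its logarithm is again $x$ modulo $x^{M+2}$, so its classifying map kills $x_1,\dots,x_M$. Sending $\alpha$ to $\eta_w(a)$ extends this map to $\theta_w\colon\cA/\pp\to\cO_K$. Let $G'_w$ be the formal group law classified by $\theta_w\Psi$. By Theorem \ref{thm:quillen}, the series
\[
N_w(x)=\prod_{b\in Z}\eta_w(x+_Gb)=N_0(x)\prod_{b\in Z}\Bigl(1+(x+_Gb)^{M+1}\,w(x+_Gb)\Bigr)
\]
is a homomorphism $G\to G'_w$.

Let $V$ be the space of polynomials $v\in K[x]$ of degree at most $M$ with $v(0)=0$. Each series $x+_Gb$ has constant term $b$ and nonzero linear term, and $a\neq0$. So the Chinese remainder theorem gives a $K$-linear map $v\mapsto w_v$ from $V$ to $K[x]$ such that $w_v$ vanishes to order $M+1$ at each $b\in Z\setminus\{a\}$ and
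\[
(x+_Ga)^{M+1}\,w_v(x+_Ga)\equiv v(x)\pmod{x^{M+1}}.
\]
For $v$ in a sufficiently small open lattice in $V$, the polynomial $w=w_v$ is integral. As $N_0$ is divisible by $x$, we then have $N_w\equiv N_0\cdot(1+v)\pmod{x^{M+2}}$.

Put $c=N_0'(0)$, which is the product of the nonzero elements of $Z$. Over $K$ we have $N_w(x)=\exp_{G'_w}(c\log_Gx)$. Therefore
\[
\exp_{G'_w}(cx)\equiv N_0(x)\,(1+v(x))\pmod{x^{M+2}}.
\]
Since $c\neq0$, the coefficients of $x^2,\dots,x^{M+1}$ in $\exp_{G'_w}$ are an invertible affine function of $v$. So they range over a nonempty open subset of $K^M$. The element $y$ is a nonzero rational polynomial in the corresponding coefficients of the universal exponential. Hence $\theta_w\Psi(y)\neq0$ for some $w$.
\end{proof}

We also need May's nilpotence conjecture, proved by Mathew, Naumann and Noel \cite{MNN}: \emph{in an $\Hi$-ring, every element in the kernel of the integral Hurewicz map is nilpotent.}

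\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\fa$ be the kernel of $f_*$. Suppose that it is nonzero and finitely generated. If the source of $f$ is $MU$, localize at a prime for which $\fa$ remains proper. So we may assume that the source is $R$. The ring $E_*=R_*/\fa$ is even.

Suppose first that $\fa$ contains a power $p^e$. The integral Hurewicz image of $v_i$ is divisible by $p$, so that of $f(v_i)^e$ is zero. Thus $f(v_i)$ is nilpotent for every $i$. But $\fa\subset(p,x_1,\dots,x_M)$ for some $M$, and this ideal contains no power of $v_i$ when $i$ is large. This is a contradiction.

Otherwise $\fa$ is zero in degree $0$. Choose a nonzero homogeneous element $y\in\fa$. Choose $M$ so that $\fa\subset(x_1,\dots,x_M)$ and $y$ has degree at most $2M$. In $E_*[[\alpha]]/[p](\alpha)$ we have $f(P(y))=P(f(y))=0$. Since $f_*$ is onto, $P(y)$ is represented by a series whose coefficients all lie in $\fa$. Hence $\theta\Psi(y)=0$ for every $\theta$ of the kind considered in Lemma \ref{lem:dense}. This contradicts that lemma.
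\end{proof}

\end{document}
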